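\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rp}{{\mathbb R}{\mathbb P}}
\newcommand{\cp}{{\mathbb C}{\mathbb P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Alga}{\operatorname{Alga}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\partial}
\newcommand{\Ct}{\widetilde C}
\newcommand{\Pt}{\widetilde P}
\newcommand{\Qt}{\widetilde Q}
\newcommand{\Rt}{\widetilde R}
\newcommand{\Ch}{\widehat C}
\newcommand{\Qh}{\widehat Q}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
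\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}
\title{Klein's formula for log-fronts of arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Cusps and solitary nodes}

Let $P$ and $Q$ be algebraic curves in the torus $G=(\C^\times)^2$. The elements $s\in G$ for which the dilate $sQ$ touches $P$ form a curve
$$R=P\div Q,$$
the \emph{log-front} of Mikhalkin and Okounkov \cite{MO}. Frozen boundaries in the dimer model are pieces of real log-fronts \cite{KO}, so one would like to know how many cusps of $R$ are real. As with dual curves, the number that can be controlled is
$$\kappa(R)=\#\{\text{real cusps}\}+2\,\#\{\text{solitary real nodes}\}.$$
We call it the \emph{Klein number}. It is defined for all singularities in Section \ref{sKlein}.

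For example, take two generic real conics. If one of them is a Harnack curve, then $\kappa(R)=8$ by \cite{MO}. If neither has real points, there is nothing in the real plane to tell one pair from another. Yet we will see that both $\kappa(R)=0$ and $\kappa(R)=4$ occur. So the Harnack value fails in general, although in this example it survives modulo $4$.

\subsection{Known formulas}

If $P$ is a line, then $R$ is the dual of $Q$, and $\kappa(R)$ is given by the formula of Klein \cite{Kl}. Schuh \cite{Sch} extended it to arbitrary singularities and to imaginary curves, and Viro \cite{V} derived it by integration with respect to the Euler characteristic. For a signed count of real bitangents by this method, see \cite{BBG}.

Mikhalkin and Okounkov \cite[Theorem 4]{MO} obtained a Klein formula for log-fronts in the case when $P$ is a Harnack curve and $Q$ is real and immersed near the toric boundary. Their proof combines Viro's calculus with a covering property of the argument map of a Harnack curve. Lang \cite{L} later introduced \emph{generalized Harnack curves}, those whose logarithmic Gau\ss\ map takes real values only at real points, and proved the covering property for the immersed ones. We know of no Klein formula for log-fronts beyond that of \cite{MO}. The aim of this paper is to remove its hypotheses and to find out what they were needed for.

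\subsection{The general case}

Let $n_C$ be the degree of the logarithmic Gau\ss\ map of a curve $C$ and let $\Delta_C$ be its Newton polygon. Let $\Vol$ be the mixed area, normalized by $\Vol(\Delta,\Delta)=2\Area(\Delta)$. Put
\begin{align}
K(P,Q)&=n_Pn_Q+\kappa(P)\,n_Q+n_P\,\kappa(Q)+\beta,\label{K}\\
\beta&=2\Vol(\Delta_P,\Delta_Q)-2\Vol(\Delta_P,-\Delta_Q).\notag
\end{align}
To every curve $C$ we attach an integer valued function $h_C$ on the torus $T=(\R/\pi\Z)^2$, which is read off from the coamoeba of $C$. Theorem \ref{tMain} states that
$$\kappa(R)=K(P,Q)-\int_T h_Ph_Q\,d\chi .$$
Here $P$ and $Q$ may have any singularities, in $G$ or at infinity, and need not be real. The remaining results describe what this gives for real curves.
\begin{itemize}
\item The equality $\kappa(R)=K(P,Q)$ holds for all $Q$ if and only if $P$ is a generalized Harnack curve. For any other real $P$ there is no Klein formula of the classical kind, since $\kappa(R)$ varies already among generic, smooth, rigidly isotopic curves $Q$ (Theorem \ref{tConv}).
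\item For all real $P$ and $Q$ in general position we have
$$\kappa(R)\equiv K(P,Q)+2\lk(P,Q)\pmod 4,$$
where $\lk(P,Q)$ records how the slopes at the real logarithmic inflection points of $P$ and $Q$ interlace (Theorem \ref{tCong}). The modulus $4$ is optimal, and neither inequality between $\kappa(R)$ and $K(P,Q)$ holds in general (Section \ref{sEx}).
\item If $P$ is a dividing curve with real ends, an exact formula reappears once cusps and solitary nodes are counted with signs. The quantum index of $P$ then takes the place of $\Area(\Delta_P)$ (Theorem \ref{tSign}).
\end{itemize}
We do not determine the largest value of $\kappa(R)$ for given Newton polygons.

The idea of integrating over real dilations and projecting to the coamoeba is taken from \cite{MO}. We apply it to an exact convolution identity, Proposition \ref{pConv}. On abelian varieties, a similar identity modulo negligible terms appears in the work of Kr\"amer \cite{Kr}.

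\section{Preliminaries}

\subsection{Curves and their ends}

A \emph{curve} is a reduced algebraic curve $C\subset G$ none of whose components is a coset of a subtorus. As in \cite{MO}, we form $P\div Q$ only when no component of $P$ is a dilate of a component of $Q$. There are no other standing assumptions.

The coordinates $z,w$ are meromorphic functions on the compact normalization $\Ct$. Their zeros and poles are the \emph{ends} of $C$, and the rest of $\Ct$ is denoted by $C^\circ$. For $p\in C^\circ$ we write $p$ also for its image in $G$, and $m(p)$ for the multiplicity of the branch $p$.

For an end $p$ we put $v_p=(\ord_pz,\ord_pw)$ and let $m(p)$ be the lattice length of $v_p$. The vectors $v_p$ are normal to the sides of $\Delta_C$, and the numbers $m(p)$ belonging to one side add up to its lattice length. There is a primitive monomial $\zeta$, unique up to inversion, with $\zeta(p)\in\C^\times$. The end is asymptotic to the coset
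$$H_p=\{\zeta=\zeta(p)\}.$$

A curve is \emph{nondegenerate} if it is smooth and the truncations of its equation to the sides of $\Delta_C$ have simple roots. A \emph{rigid isotopy class} is a connected component of the space of nondegenerate real curves with a given Newton polygon. The word \emph{generic} means outside a nowhere dense set.

\subsection{Logarithmic Gau\ss\ map}

The logarithmic Gau\ss\ map is
$$\gamma=\gamma_C=\frac{d\log z}{d\log w}:\ \Ct\to\cp^1 .$$
We call $\gamma(p)$ the \emph{slope} at $p$; the slope of a vector $(v_1,v_2)$ is $v_1/v_2$. An end $p$ has the slope of $v_p$. Let $n_C$ be the degree of $\gamma$ and $\nu(p)$ its local degree at $p$. Points with $\nu(p)>1$ are \emph{inflection points}. Monomial changes of coordinates act on slopes by real M\"obius maps, and we use them freely.

A real curve is a \emph{generalized Harnack curve} \cite{L} if $\gamma^{-1}(\rp^1)=\R\Ct$. Harnack curves have this property, see \cite{Mi} and \cite[Appendix A]{MO}.

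Following \cite{MO}, let $\Rt$ be the normalization of
$$\{(p,q)\in\Pt\times\Qt\mid\gamma_P(p)=\gamma_Q(q)\},$$
with projections $\pi_P$ and $\pi_Q$. The map $(p,q)\mapsto p/q$ parametrizes $R$. It is nonconstant on each component. Since $d\log p$ and $d\log q$ are parallel, its slope is $\gamma_P(p)$. Over $(p,q)$ lie $g=\gcd(\nu(p),\nu(q))$ points $r\in\Rt$, and at each of them
\begin{equation}\label{local}
\deg_r\pi_P=\nu(q)/g,\qquad \deg_r\pi_Q=\nu(p)/g,\qquad \nu(r)=\nu(p)\nu(q)/g .
\end{equation}
A component of $R$ that is covered several times by $\Rt$ is counted with this multiplicity. The invariants $\kappa$, $\mu$ and $a$ defined below are extended to such cycles additively.

\subsection{The Klein number}\label{sKlein}

A point $p\in\Ct$ is \emph{real} if it is fixed by complex conjugation; a component that is not defined over $\R$ has no real points in this sense. We call $p$ \emph{solitary} if it is not real but its image lies in $\R G=(\R^\times)^2$. For an end, the last condition is to be read as $\zeta(p)\in\R$. We put
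\begin{equation}\label{kappa}
\kappa(C)=\sum_{p\text{ real}}(m(p)-1)+\sum_{p\text{ solitary}}m(p).
\end{equation}
Both sums are finite. A real cusp contributes $1$, a solitary node $2$, and a simple real tangency to the toric boundary $1$. A nondegenerate real curve has $\kappa=0$.

\subsection{Euler calculus}

All sets and maps below are semialgebraic, and $\chi$ is the Euler characteristic with compact supports. Thus $\chi(\C^\times)=0$ and $\chi(\R^\times)=-2$. We use integrals $\int f\,d\chi$ of constructible functions, push-forwards $(F_*f)(y)=\int_{F^{-1}(y)}f\,d\chi$, and the Fubini theorem $(F_1F_2)_*=F_{1*}F_{2*}$, see \cite{V}. We write $\one_X$ for an indicator function and $\delta_x$ for that of a point.

Let $m_C(x)$ be the multiplicity of $C$ at $x\in G$, and put
$$e_C=\frac12\sum_{\text{ends }p}m(p)\,\one_{H_p},\qquad \mu_C=m_C-e_C .$$
Under a branched covering of $\Ct$ the numbers $m$ and $\nu$ are multiplied by the local degree. Hence $\mu_R$, as well as the sum in the next lemma, may be computed directly on $\Rt$.

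\begin{lem}\label{lRadon}
Let $\zeta:G\to\C^\times$ be a primitive monomial and $\xi$ the slope of its kernel. Then
$$\zeta_*\mu_C=-\sum_{\gamma(p)=\xi}\nu(p)\,\delta_{\zeta(p)} .$$
In particular, $\int_G\mu_C\,d\chi=-n_C$.
\end{lem}

\begin{proof}
We may take $\zeta=z$ and $\xi=0$. At $p\in C^\circ$ the local degree of $z$ is $m(p)$ if $\gamma(p)\ne0$, and $m(p)+\nu(p)$ if $\gamma(p)=0$. At an end, $z(p)\in\C^\times$ exactly when $\gamma(p)=0$. In that case $d\log w$ has a simple pole, so the local degree of $z$ is $\nu(p)$. Therefore
$$z_*m_C=\deg z-\sum_{\gamma(p)=0}\nu(p)\,\delta_{z(p)}.$$
Finally, $z_*e_C$ is the constant $\frac12\sum|\ord_pz|=\deg z$.
\end{proof}

For a nondegenerate curve this gives $n_C=-\chi(C)=2\Area(\Delta_C)$, the second equality being Khovanskii's formula \cite{Kh}.

\subsection{Algae}

Let $T=G/\R G=(\R/\pi\Z)^2$, with coordinates $\theta=\arg z$ and $\phi=\arg w$. Let $\Alga:G\to T$ be the projection and put
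$$a_C=\Alga_*\mu_C .$$

To see this function geometrically, let $\Ch$ be the real blow-up of $\Ct$ at the ends, as in \cite{MO}. It is a closed surface in which every end is replaced by a \emph{boundary circle} $\rp^1$. Near an end $p$ choose coordinates with $w=t^{m(p)}$ and $\log z=\log z(p)+ct+O(t^2)$. For $t=xe^{i\vartheta}$, $x\in\R$, we have
\begin{equation}\label{end}
\Alga=\bigl(\arg z(p)+x\im(ce^{i\vartheta})+O(x^2),\ m(p)\,\vartheta\bigr).
\end{equation}
So $\Alga$ extends to a smooth map $\Alga_C:\Ch\to T$. The boundary circle covers the closed geodesic $S_p=\Alga(H_p)$ exactly $m(p)$ times. Since $\Alga_*\one_{H_p}=-2\cdot\one_{S_p}$, the function $a_C$ is the push-forward of the function on $\Ch$ that equals $m$ on $C^\circ$ and $1$ on the boundary circles.

The fiber $Z=\Alga_C^{-1}(0)$ consists of the proper transform of the real points, which is a closed $1$-manifold, and of finitely many isolated points. These are the solitary points of $C^\circ$, together with $m(p)$ points over each solitary end and $m(p)-1$ points over each real end. Hence, using also Lemma \ref{lRadon},
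\begin{equation}\label{a0}
a_C(0)=\kappa(C),\qquad \int_Ta_C\,d\chi=-n_C .
\end{equation}

Let $F_C\subset\Ch$ be the closure of the set of non-real points of $C^\circ$ with real slope. Its image $\Alga(F_C)$ is the \emph{contour} of $C$. At $p\in F_C$ the image of $d\Alga_C$ lies in the line of slope $\gamma(p)$. Consequently, a half-branch of the contour at a point $\alpha$ has the slope of some $p\in F_C$ lying over $\alpha$.

\begin{lem}\label{lConst}
If no end of $C$ is an inflection point, then $a_C$ is locally constant outside the contour and the point $0$.
\end{lem}

\begin{proof}
Let $p\in C^\circ$ have non-real slope. The projection $\im:\C^2\to\R^2$ is an isomorphism on the tangent line of the branch, taken in logarithmic coordinates. So $p$ is isolated in its fiber, and the local degree of $\Alga_C$ at $p$ is $m(p)\sgn\im\gamma(p)$, where $T$ is oriented by $d\theta\wedge d\phi$. The sign is constant near $p$, so a neighborhood of $p$ contributes the constant $m(p)$ to $a_C$ near $\Alga(p)$.

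At an end we have $c\ne0$ in \eqref{end} and $\gamma=ct/m(p)+O(t^2)$. Thus $\Alga_C$ is a local diffeomorphism along the boundary circle, except at the point where $ce^{i\vartheta}\in\R$. This point is a limit of points of $C^\circ$ with real slope, so it lies in $F_C$ or in $Z$.
\end{proof}

Let $n^\R_C(\xi)$ be the number of real points of $\Ct$ with slope $\xi$.

\begin{lem}\label{lRay}
Let $C$ be any curve. If the slope $\xi$ of $v\in\R^2$ avoids a certain finite set, then for small $\epsilon>0$
$$a_C(\epsilon v)+a_C(-\epsilon v)=2\kappa(C)+2n_C^\R(\xi).$$
\end{lem}

\begin{proof}
We exclude $\infty$ and the slopes of ends and of singular, solitary and inflection points. Near $Z$, the preimage of the line $\R v$ is the zero set of $\lambda=\im(\log z-\xi\log w)$, where the arguments are taken close to $0$ modulo $\pi$. The left-hand side is the number of half-branches of $\{\lambda=0\}\setminus Z$ that start on $Z$.

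At $p\in Z\cap C^\circ$, the function $\lambda$ is the imaginary part of a holomorphic function vanishing to order $m(p)$ if $\gamma(p)\neq\xi$, and to order $2$ if $\gamma(p)=\xi$. This gives $2m(p)$ or $4$ half-branches, two of which lie in $Z$ if $p$ is real. At a point of $Z$ on a boundary circle, $\lambda$ has a simple zero along the circle, so $\{\lambda=0\}$ is a smooth arc. It gives two half-branches if the point is isolated in $Z$, and none otherwise. Now compare with \eqref{kappa}.
\end{proof}

\subsection{The defect of a curve}

\begin{defn}
The \emph{defect} of $C$ is the function
$$h_C=n_C+\kappa(C)-n_C\,\delta_0-a_C$$
on $T$.
\end{defn}

By \eqref{a0},
\begin{equation}\label{h0}
h_C(0)=0,\qquad\int_Th_C\,d\chi=0 .
\end{equation}
If $C$ is real, then $h_C(-\alpha)=h_C(\alpha)$, and Lemma \ref{lRay} becomes
\begin{equation}\label{ray0}
h_C(\epsilon v)=n_C-n_C^\R(\xi).
\end{equation}
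The right-hand side is the number of non-real points of slope $\xi$, so it is even.

Applying Lemma \ref{lRay} to $s^{-1}C$, where $\Alga(s)=\alpha\ne0$, we get for generic $v$
\begin{equation}\label{mean}
h_C(\alpha+\epsilon v)+h_C(\alpha-\epsilon v)\le 2h_C(\alpha),
\end{equation}
with equality if $\Alga_C^{-1}(\alpha)$ is finite. An infinite fiber contains an arc of the curve $\gamma^{-1}(\rp^1)$, so there are only finitely many infinite fibers.

\begin{prop}\label{pHar}
A real curve $C$ is a generalized Harnack curve if and only if $h_C=0$. It is enough that $h_C$ vanish on a dense open set.
\end{prop}

\begin{proof}
If $\gamma^{-1}(\rp^1)=\R\Ct$, this set is a $1$-manifold, so $\gamma$ is unramified over $\rp^1$. In particular, no end is an inflection point. The contour is empty, so $h_C$ is constant on $T\setminus0$ by Lemma \ref{lConst}. The constant is zero by \eqref{h0}.

Conversely, if $h_C$ vanishes generically, then by \eqref{ray0} only finitely many real slopes occur at non-real points. Since $\gamma$ is an open map, none do.
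\end{proof}

For immersed curves, the first half of this proof is a form of the covering theorems of \cite[Appendix A]{MO} and \cite{L}.

\section{$R$ as a convolution}

\subsection{Formula for $\mu_R$}

For constructible functions $f_1,f_2$ on a torus, put
$$(f_1\div f_2)(s)=\int f_1(sx)f_2(x)\,d\chi(x).$$
This is the push-forward of $f_1(x)f_2(y)$ under $(x,y)\mapsto x/y$. Hence the operation $\div$ commutes with push-forwards by homomorphisms.

\begin{prop}\label{pConv}
For any curves $P$ and $Q$ we have, at every point of $G$,
$$\mu_P\div\mu_Q=\frac\beta4-\mu_R .$$
\end{prop}

\subsection{Proof}

We first prove the identity outside a finite set. Write $\doteq$ for equality in this sense, and put $V=\Vol(\Delta_P,\Delta_Q)$.

Call $(p,q)\in\Pt\times\Qt$ a \emph{boundary pair} if $\gamma_P(p)=\gamma_Q(q)$ and at least one of $p,q$ is an end. Given such a pair, choose coordinates in which the common slope is $0$, and put
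$$H_{pq}=\{z=z(p)/z(q)\},\qquad A=\nu(q)\ord_pw,\qquad B=\nu(p)\ord_qw .$$
Sums involving $H_{pq}$ run over all boundary pairs. Every end of $\Rt$ lies over a boundary pair. By \eqref{local}, the function $w(p)/w(q)$ has order $(A-B)/g$ at each of the $g$ points over the pair. Therefore
\begin{equation}\label{eR}
e_R=\frac12\sum|A-B|\,\one_{H_{pq}} .
\end{equation}

Take a smooth projective toric surface whose fan contains the rays of all $v_p$ and $v_q$. The closures of $P$ and $sQ$ in it avoid the fixed points and have intersection number $V$, cf.\ \cite{Be}. We compare $V$ with
$$(m_P\div m_Q)(s)=\sum_{p=sq}m(p)m(q).$$

Two branches meeting in $G$ have intersection number $m(p)m(q)$ unless they are tangent. At all but finitely many points of $\Rt$ both branches are smooth and not inflectional, and $p/q$ is an immersion. The last condition says that the branches have different curvatures in logarithmic coordinates, so their intersection number is $2$. Thus, for all but finitely many $s$, the intersections in $G$ contribute $(m_P\div m_Q)(s)+m_R(s)$.

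Two ends $p$ and $sq$ meet on the boundary exactly when $(p,q)$ is a boundary pair, $AB>0$ and $s\in H_{pq}$. Say $k=\ord_pw$ and $l=\ord_qw$ are positive. In the local coordinates $(\log(z/z(p)),w)$ the two branches are
$$\bigl(t^{\nu(p)},\ c_1t^k+\cdots\bigr),\qquad\bigl(t^{\nu(q)},\ w(s)\,c_2t^l+\cdots\bigr),\qquad c_1c_2\ne0 .$$
Comparing Puiseux expansions, we find that for all but finitely many $s\in H_{pq}$ their intersection number is $\min(A,B)$. The expression $\frac12(|A|+|B|-|A-B|)$ equals $\min(|A|,|B|)$ if $AB>0$ and vanishes otherwise. Hence, by \eqref{eR},
\begin{equation}\label{mm}
m_P\div m_Q\doteq V-m_R+e_R-\frac12\sum(|A|+|B|)\,\one_{H_{pq}} .
\end{equation}

Lemma \ref{lRadon} gives the integrals of $\mu_P$ and $\mu_Q$ over every coset of a one-dimensional subtorus. It yields
\begin{equation}\label{em}
e_P\div\mu_Q+\mu_P\div e_Q=-\frac12\sum(|A|+|B|)\,\one_{H_{pq}} .
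\end{equation}
Counting intersection points of cosets, we get
$$e_P\div e_Q=\frac D4,\qquad D=\sum_{\text{ends }p,q}|\det(v_p,v_q)| .$$
The Minkowski sum of the sides of a polygon $\Delta$ is a translate of $\Delta+(-\Delta)$. So by bilinearity of the mixed area
\begin{equation}\label{D}
D=2V+2\Vol(\Delta_P,-\Delta_Q),\qquad \beta=4V-D .
\end{equation}
Subtracting \eqref{em} and $e_P\div e_Q$ from \eqref{mm}, we conclude that
$$f=\mu_P\div\mu_Q+\mu_R-\beta/4$$
has finite support.

It remains to show that $f=0$. Let $\zeta$ and $\xi$ be as in Lemma \ref{lRadon}. By that lemma and \eqref{local},
$$\zeta_*(\mu_P\div\mu_Q)=\sum_{\gamma_P(p)=\gamma_Q(q)=\xi}\nu(p)\nu(q)\,\delta_{\zeta(p)/\zeta(q)}=-\zeta_*\mu_R .$$
Since $\zeta_*1=0$, we get $\zeta_*f=0$. Thus $\sum_sf(s)\zeta(s)^j=0$ for every primitive $\zeta$ and every $j\in\Z$. So $f$ annihilates all Laurent polynomials. These take arbitrary values on a finite set, and therefore $f=0$.\qed

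\section{Klein's formula}

\subsection{Formula for $\kappa(R)$}

Integrate Proposition \ref{pConv} over $\R G$, whose Euler characteristic is $4$. By Fubini's theorem and \eqref{a0},
\begin{equation}\label{aa}
\kappa(R)=\beta-\int_Ta_Pa_Q\,d\chi .
\end{equation}
From the definition of $h_P$ and \eqref{a0},
$$-\int_Ta_Pa_Q\,d\chi=(n_P+\kappa(P))\,n_Q+n_P\,\kappa(Q)+\int_Th_Pa_Q\,d\chi .$$
By \eqref{h0}, the last integral equals $-\int h_Ph_Q\,d\chi$. We have proved the following theorem.

\begin{thm}\label{tMain}
For any curves $P$ and $Q$, real or not, the log-front $R=P\div Q$ satisfies
$$\kappa(R)=K(P,Q)-\int_Th_Ph_Q\,d\chi,$$
where $K(P,Q)$ is given by \eqref{K}.
\end{thm}

Together with Proposition \ref{pHar}, this gives

\begin{coro}\label{cHar}
If $P$ is a generalized Harnack curve, then $\kappa(R)=K(P,Q)$ for every curve $Q$.
\end{coro}

Let $P$ be a line and $Q$ a plane curve of degree $d$ and class $d^*$, in generic coordinates. Then $n_Q=d+d^*$ and $\beta=-2d$, and we recover the formula $\kappa(R)=\kappa(Q)+d^*-d$ of Klein and Schuh. For the frozen boundary studied in \cite{MO} we have $n_P=4$, $n_Q=10$, $\kappa(P)=\kappa(Q)=0$ and $\beta=-16$, which gives the value $24$ found there.

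\begin{rmk}
For Harnack curves, Corollary \ref{cHar} also amends the boundary terms of \cite[Theorem 4]{MO}, as stated in the arXiv version. Our $\kappa(R)$ includes the ends of $R$. In place of $\beta=4V-D$, that statement has $(4-2N)V+D$, where $N$ is the number of vertices of $\Delta_Q+(-\Delta_P)$. The two agree when both polygons are multiples of the standard triangle. For a line and a curve of bidegree $(1,1)$, that statement returns $-2$. Ours returns $2$, which accounts for the tangency of the conic $R$ to two coordinate lines.
\end{rmk}

\subsection{Conics close to a pair of lines}

Let $L=\{1+z+w=0\}$. Its Gau\ss\ map is an isomorphism, so $h_L=0$ and $a_L=1-\delta_0$. By the proof of Lemma \ref{lConst}, $\Alga_L$ is a diffeomorphism over $T\setminus0$.

Let $\alpha\in T$ lie off the three geodesics $S_p$ of $L$, choose $s$ with $\Alga(s)=\alpha$, and put
$$Q_\alpha=sL\cup\bar sL .$$
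This real conic has six distinct non-real ends and one real point $x_0\in\R G$, its node. Multiplying $s$ by an element of $\R G$, we place $x_0$ in the positive quadrant. A nearby smooth real conic either has no real points or is a small ellipse near $x_0$, and both cases occur.

Choose small open discs $U_0,U_+,U_-$ around $0,\alpha,-\alpha$, with disjoint closures, so that $\overline U_0$ misses the six geodesics of $Q_\alpha$.

\begin{lem}\label{lConic}
Let $Q$ be a smooth real conic close enough to $Q_\alpha$. Then $a_Q=2$ outside the three discs, and
$$\int_{U_\pm}(a_Q-2)\,d\chi=-1,\qquad\int_{U_0}(a_Q-2)\,d\chi=-2 .$$
If $Q$ is an ellipse, then $a_Q=2-2\delta_0$ on $U_0$.
\end{lem}

\begin{proof}
Remove a small ball around $x_0$ whose closure is mapped into $U_0$. What remains of $\Qh$ is a compact surface with boundary. It varies smoothly with $Q$ near $Q_\alpha$, and so does its map to $T$. For $Q_\alpha$ this map is a double covering over the complement of the discs. Hence the same is true for $Q$, and the preimages of $U_\pm$ keep their topological type. So the integrals over $U_\pm$ are those of $a_{Q_\alpha}-2=-\delta_\alpha-\delta_{-\alpha}$. The integral over $U_0$ follows from \eqref{a0}, since $n_Q=4$.

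Let $Q$ be an ellipse. Every real slope is taken at least twice on the real oval, and once near each of the circles $s\R L$ and $\bar s\R L$. This accounts for all four preimages, so the contour misses $\overline U_0$. By Lemma \ref{lConst}, $a_Q=2$ on $\overline U_0\setminus0$. Finally, $a_Q(0)=\kappa(Q)=0$.
\end{proof}

Let $P$ be any real curve and let $h_P$ be constant near $\alpha$. Take the discs so small that $h_P$ is constant on $U_\pm$. By \eqref{h0}, $\int h_Ph_Q\,d\chi=-\int h_P(a_Q-2)\,d\chi$. So for all ellipses $Q$ close to $Q_\alpha$ we have
\begin{equation}\label{ellipse}
\kappa(P\div Q)=K(P,Q)-2h_P(\alpha).
\end{equation}
Thus the Klein numbers of the log-fronts of $P$ determine all generic values of its defect.

\subsection{Examples}\label{sEx}

\begin{exa}\label{eEmpty}
Let $P$ be a conic without real points that is close to a pair of lines as in Lemma \ref{lConic}. Then $a_P=0$ near $0$, and $a_P=2$ on another open set. Take $\alpha$ in one of these two sets, and take the discs so small that $a_P$ is constant on each. Let $Q$ be a conic without real points close to $Q_\alpha$. By \eqref{aa} and Lemma \ref{lConic},
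$$\kappa(R)=-8+2n_P+2a_P(\alpha)=2a_P(\alpha).$$
So each of the values $0$ and $4$ occurs on an open set of conics $Q$. All conics without real points are rigidly isotopic, since positive definite forms make up a convex cone. Hence the rigid isotopy classes of $P$ and $Q$, even together with their real loci, do not determine $\kappa(R)$ modulo any number larger than $4$.
\end{exa}

\begin{exa}
If $P$ is real but not a generalized Harnack curve, then $h_P>0$ on an open set by \eqref{ray0}. So \eqref{ellipse} gives $\kappa(R)<K(P,Q)$ for some ellipses.

For the opposite inequality, take the nondegenerate curves
$$P=\{w=1+z^2\},\qquad Q=\{w=z+z^{-1}\}.$$
Here $n_P=n_Q=2$ and $\beta=2\cdot3-2\cdot4$, so $K(P,Q)=2$. In the coordinates $x=\log|z|$, $y=\log|w|$, each real curve covers a graph twice. On the graph for $P$ we have $y'=1+X$ and $y''=1-X^2$, where $X=\tanh x$. On the graph for $Q$ we have $y'=Y$ and $y''=1-Y^2$, where $Y=\tanh x$. Slopes and curvatures agree when $1+X=Y$ and $X^2=Y^2$. This system has the simple solution $X=-\frac12$, $Y=\frac12$, at which $y''\neq0$. The choices of the sign of $z$ on $P$ and on $Q$ give four real singular branches of $R$. So $\kappa(R)\ge4>K(P,Q)$, for this pair and for all nearby ones.
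\end{exa}

\section{Curves that admit a Klein formula}

\subsection{Characterization}

\begin{thm}\label{tConv}
For a real curve $P$ the following are equivalent.
\begin{itemize}
\item[(a)] $P$ is a generalized Harnack curve.
\item[(b)] $\kappa(P\div Q)=K(P,Q)$ for all curves $Q$.
\item[(c)] $\kappa(P\div Q)$ is the same for all generic real conics $Q$.
\item[(d)] In each rigid isotopy class, $\kappa(P\div Q)$ is the same for all generic $Q$.
\end{itemize}
\end{thm}

\subsection{Proof}

Corollary \ref{cHar} says that (a) implies (b). For nondegenerate real $Q$, the number $K(P,Q)$ depends only on $P$ and $\Delta_Q$. So (b) implies (c) and (d).

Assume (c). Nondegenerate Harnack conics form a nonempty open set and have $h_Q=0$. So the common value is $K(P,Q)$. By \eqref{ellipse}, $h_P$ vanishes on a dense open set, and Proposition \ref{pHar} gives (a).

Assume (d). The ellipses in the positive quadrant form one rigid isotopy class. By \eqref{ellipse}, $h_P$ equals a constant $c_0$ on a dense open set. By \eqref{mean}, on $T\setminus0$ we have
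$$h_P=c_0+\sum_{j\geq 1}c_j\,\delta_{\alpha_j},\qquad c_j>0,$$
with finitely many points $\alpha_j\ne0$. If there are no such points, then $c_0=0$ by \eqref{h0}, and (a) follows. Suppose there are some. By \eqref{h0} and Theorem \ref{tMain},
\begin{equation}\label{sumj}
K(P,Q)-\kappa(P\div Q)=\sum_{j\geq1}c_j\,h_Q(\alpha_j).
\end{equation}
We will find a rigid isotopy class in which this sum takes two values on open sets.

First let $2\alpha_j\ne0$ for some $j$, say $j=1$. After a monomial change of coordinates, $\alpha_1$ lies on none of the geodesics
\begin{equation}\label{three}
\theta=0,\qquad\phi=0,\qquad\theta+\phi=0 .
\end{equation}
Indeed, a shear makes both coordinates nonzero, and then one of $\theta\pm\phi$ is nonzero. Consider the rigidly isotopic curves
$$Q^c=\Bigl\{w=\frac{z-1}{z-c}\Bigr\},\qquad0<c<1 .$$
Put $z=xe^{i\theta}$. For $(\theta,\phi)\ne0$, the value $a_{Q^c}=2-h_{Q^c}$ is the number of distinct roots $x\in\rp^1$ of
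$$(x^2+c)\sin\phi+x\bigl(c\sin(\theta-\phi)-\sin(\theta+\phi)\bigr).$$
On the three geodesics \eqref{three} the discriminant of this quadratic equals
$$(1-c)^2\sin^2\phi,\qquad(1-c)^2\sin^2\theta,\qquad4c\sin^2\theta\,(c\cos^2\theta-1),$$
so there $h_{Q^c}$ does not depend on $c$. Elsewhere the discriminant tends to $\sin^2(\theta+\phi)>0$ as $c\to0$, and to $-4\sin^2\theta\sin^2\phi<0$ as $c\to1$. At such points $h_{Q^c}$ changes from $0$ to $2$. Hence \eqref{sumj} is strictly larger for $c$ near $1$ than for $c$ near $0$. Every real curve of bidegree $(1,1)$ close to $Q^c$ is a real dilate of some $Q^{c'}$ with $c'$ close to $c$, and real dilations preserve $h$. This contradicts (d).

Now let all $\alpha_j$ have order $2$. We may assume $\alpha_1=(\frac\pi2,0)$. For small real $b$ the curves
$$Q=\{w=1+bz+z^2+z^3\}$$
are nondegenerate and rigidly isotopic. For $z=ix$ we have $w=(1-x^2)+ix(b-x^2)$. Counting the points on boundary circles as well, we find $a_Q(\alpha_1)=3$ for $b>0$ and $a_Q(\alpha_1)=1$ for $b<0$. In both cases $a_Q(\frac\pi2,\frac\pi2)=3$ and $a_Q(0,\frac\pi2)=1$. These values count simple roots, so they persist under small changes of all coefficients. Again \eqref{sumj} contradicts (d).\qed

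\section{Klein's formula modulo $4$}

\subsection{General position}

\begin{defn}
Two real curves $P$ and $Q$ are in \emph{general position} if
\begin{itemize}
\item[(G1)] no end of $P$ or $Q$ is an inflection point;
\item[(G2)] $\Alga_P$ and $\Alga_Q$ have finite fibers over $T\setminus0$;
\item[(G3)] no points $p\in F_P$ and $q\in F_Q$ have both the same slope and the same image in $T$.
\end{itemize}
\end{defn}

The curves may be singular. Condition (G3) implies that the two contours are nowhere tangent, so they meet in a finite set. By (G1), real inflection points belong to $F$ and lie over $0$. So the real inflection points of $P$ and $Q$ have no slope in common.

\begin{lem}
A generic pair of real curves with given two-dimensional Newton polygons is in general position.
\end{lem}

\begin{proof}
The conditions are semialgebraic, so it is enough to show that they hold on a dense set. We use that a lattice polygon has a triangulation into triangles of area $\frac12$.

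Near a side of $\Delta_Q$, write the equation as $f_0(z)+wf_1(z)+\cdots$. Generically $f_1\ne0$, and the roots of $f_0$ are simple and are not roots of $f_1$. This gives (G1). A generic $Q$ is irreducible and is preserved by no nontrivial dilation. An infinite fiber over $\Alga(s)\neq 0$ would give a common arc of $Q$ and $(s/\bar s)Q$. This gives (G2). The same applies to $P$, which we now fix.

Split the contour of $P$, with $0$ removed, into finitely many points and smooth arcs, so that every point of $F_P$ over an arc has the slope of the arc. Condition (G3) holds at every point of $\Qh$ over $T\setminus0$ where $\Alga_Q$ is transverse to these strata.

Let $f$ range over real polynomials supported in $\Delta_Q$. At any $x\notin\R G$ the values $f(x)$ fill $\C$. So $\{(f,x)\mid f(x)=0\}$ is a vector bundle over $G\setminus\R G$, and its map to $T$ is a submersion. By Sard's theorem, transversality holds on $Q\setminus\R G$ for generic $Q$. By (G1), a boundary circle meets $F_Q$ only if its end $q$ is non-real. The position of $S_q$ is then given by the argument of a non-real root of $f_0$. So generically $S_q$ misses $0$ and is transverse to all strata.

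The remaining points of $F_Q$ are real inflection points. We must show that their slopes avoid the finitely many slopes of points of $F_P$ over $0$. If $x$ is an inflection point with the slope of $v$, then $f(xe^{tv})$ vanishes to order at least $3$ at $t=0$. Suppose $\langle\cdot,v\rangle$ takes at least three values on $\Delta_Q\cap\Z^2$. Then these are three independent linear conditions on $f$, while $x$ has two real parameters. So they fail for generic $f$. If it takes fewer values, they force $f(xe^{tv})$ to vanish identically, which is impossible because $\gamma_Q$ is nonconstant.
\end{proof}

\subsection{The congruence}

Let $I_C$ be the set of real points of $\Ct$ with even $\nu$. These are the local extrema of the slope along $\R\Ct$, so their number is even. For a generic curve they are the inflection points of the image of $\R C$ under $(\log|z|,\log|w|)$. Put
$$\lk(P,Q)=\#\{(p,q)\in I_P\times I_Q\mid\gamma_P(p)<\gamma_Q(q)\}\bmod 2 .$$
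This does not depend on where $\rp^1$ is cut to define the order.

\begin{thm}\label{tCong}
If $P$ and $Q$ are real curves in general position, then
$$\kappa(R)\equiv K(P,Q)+2\lk(P,Q)\pmod4 .$$
In particular, generic real plane curves of degrees $d_P$ and $d_Q$ satisfy
$$\kappa(R)\equiv d_P^2d_Q^2-2d_Pd_Q+2\lk(P,Q)\pmod 4 .$$
\end{thm}

By Example \ref{eEmpty}, the modulus cannot be increased.

\subsection{Proof}

Let $C$ be $P$ or $Q$. At regular values of $\Alga_C$ the parity of $a_C$ is constant, being the degree modulo $2$. So $h_C$ is even there by \eqref{ray0}. By Lemma \ref{lConst}, it is even everywhere off the contour.

Let $X$ be the finite set consisting of the common points of the two contours and the four points with $2x=0$. On $T\setminus X$ the function $h_Ph_Q$ takes even values and is invariant under the free involution $x\mapsto-x$. Hence
\begin{equation}\label{sumX}
\int_Th_Ph_Q\,d\chi\equiv\sum_{x\in X}h_P(x)h_Q(x)\pmod4 .
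\end{equation}

Let $\Gamma$ be the graph formed by those arcs of the contour of $P$ across which $h_P/2$ changes parity. Its image $\Gamma'$ in the sphere $T/\pm1$ is a boundary modulo $2$, so all vertices of $\Gamma'$ have even valence. The function $h_Q/2$ is integer valued and locally constant on $\Gamma\setminus X$. For $x\in X/\pm1$, let $i_x$ be the sum of its values over the half-branches of $\Gamma'$ at $x$. The part of $\Gamma'$ on which $h_Q/2$ is odd has an even number of ends, so
\begin{equation}\label{sumi}
\sum_{x\in X/\pm1}i_x\equiv0\pmod2 .
\end{equation}

We compute $i_x$. For a generic unit vector $v$ put $f_C(v)=\frac12h_C(x+\epsilon v)$, with $\epsilon>0$ small. This is an integer step function on the circle. Let $j(v)$ be the jump of $f_P$ at $v$. The number of half-branches of $\Gamma$ leaving $x$ in the direction $v$ has the parity of $j(v)$. If there are any, then by (G3) $f_Q$ is constant near $v$, and $h_Q/2=f_Q(v)$ along all of them. Thus
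$$i_x\equiv\sum_vj(v)f_Q(v)\pmod 2,$$
where $v$ runs over the whole circle if $2x\ne0$, and over a half-circle if $2x=0$.

If $2x\ne0$, then $f_C(v)+f_C(-v)=h_C(x)$ by \eqref{mean} and (G2). So $j(-v)=-j(v)$, and the sum of $j$ over a half-circle has the parity of $h_P(x)$. Grouping $v$ with $-v$, we get $i_x\equiv h_P(x)h_Q(x)$.

If $x$ has order $2$, then in addition $f_C(-v)=f_C(v)$. So $f_C$ is the constant $h_C(x)/2$. Hence $i_x\equiv0$, and $h_P(x)h_Q(x)$ is divisible by $4$.

If $x=0$, then $h_P(x)h_Q(x)=0$. By \eqref{ray0}, $f_C$ is the function $\frac12(n_C-n_C^\R)$ of the slope. Its parity changes once for each point of $I_C$. Since $I_P$ has an even number of points,
$$i_0\equiv\sum_{p\in I_P}f_Q(\gamma_P(p))\equiv\lk(P,Q)\pmod 2 .$$

By these three cases and \eqref{sumi}, the right-hand side of \eqref{sumX} is congruent to $2\lk(P,Q)$ modulo $4$. It remains to apply Theorem \ref{tMain}.\qed

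\section{Klein's formula with signs}

\subsection{Dividing curves}

In this section $P$ and $Q$ are real and satisfy (G1). We assume that $P$ is irreducible, that its ends are real, and that it is \emph{dividing}, which means that $\Pt\setminus\R\Pt$ has two components $P^+$ and $P^-$. Put $\sigma=\pm1$ on $P^\pm$ and $\sigma=0$ on $\R\Pt$.

Orient $\R\Pt$ as the boundary of $P^+$, and $\rp^1$ as the boundary of the upper half-plane. Let $\rho(P)$ be the degree of $\gamma_P:\R\Pt\to\rp^1$, and put
$$k(P)=\frac1{2\pi^2}\int_{\Pt}\sigma\,d\theta\wedge d\phi .$$
Up to orientation conventions, these are the logarithmic rotation number and the \emph{quantum index} of Mikhalkin \cite{MiQ}. He showed that $k(P)$ is a half-integer and that $\pi^2k(P)$ is the signed area enclosed by the logarithmic image of $\R P$. So both numbers can be seen on the real curve.

The sign
$$\eta(p)=\sigma(p)\sgn\im\gamma_P(p)$$
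is defined at points of non-real slope. It is invariant under conjugation and extends continuously to the real points that are not inflection points. There it is the local degree of $\gamma_P|_{\R\Pt}$. Hence, for generic real $\xi$ and for non-real $\xi'$,
\begin{equation}\label{rho}
\sum_{p\in\R\Pt,\ \gamma_P(p)=\xi}\eta(p)=\rho(P),\qquad
\sum_{\gamma_P(p)=\xi'}\nu(p)\sigma(p)=\rho(P)\sgn\im\xi' .
\end{equation}
The second sum is constant on each half-plane, and its value follows from the first by letting $\xi'$ tend to $\xi$.

Define real and solitary points of $\Rt$ using the conjugation of $\Pt\times\Qt$, and put
$$\kappa^\sigma(R)=\sum_{r\text{ real}}\eta(\pi_Pr)\,(m(r)-1)+\sum_{r\text{ solitary}}\eta(\pi_Pr)\,m(r).$$
We say that $\kappa^\sigma(R)$ \emph{is defined} if $\eta$ is defined in every term of nonzero weight. This holds when the only such terms come from ordinary cusps and nodes. Indeed, $\nu=1$ at an ordinary cusp, and the slopes at a solitary node are non-real.

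If $\kappa^\sigma(R)$ is defined, then $\Rt$ has finitely many solitary points. For along an arc of them the slope would be real, so $p$ would be real, and then so would $q$. The argument for \eqref{a0} now shows that the same sum without signs equals $\kappa(R)$. Thus $|\kappa^\sigma(R)|\le\kappa(R)$.

Finally, orient the geodesic $S_q$ of each end of $Q$ by $v_q$, and let
$$\Sigma_Q=\sum_qm(q)\,S_q$$
be the resulting $1$-cycle on $T$.

\begin{thm}\label{tSign}
Whenever $\kappa^\sigma(R)$ is defined,
$$\kappa^\sigma(R)=2k(P)\,n_Q+\rho(P)\,\kappa(Q)+\beta_P(\Sigma_Q),$$
where $\beta_P$ is a linear function that depends only on $P$ and $\sigma$.
\end{thm}

If the ends of $Q$ are real, all $S_q$ pass through $0$. Then $\Sigma_Q$ depends only on $\Delta_Q$, is additive under Minkowski sums, and vanishes if $\Delta_Q$ is centrally symmetric. This gives

\begin{coro}
Suppose in addition that $Q$ is nondegenerate with real ends. If $\Delta_Q$ is centrally symmetric, then
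$$\kappa^\sigma(R)=4k(P)\Area(\Delta_Q),\qquad\kappa(R)\ge4|k(P)|\Area(\Delta_Q).$$
If $\Delta_Q$ is the standard triangle of size $d$, then $\kappa^\sigma(R)=2k(P)d^2+c\,d$, where $c$ depends only on $P$ and $\sigma$.
\end{coro}

\subsection{Proof}

Write $k=k(P)$ and $\rho=\rho(P)$, and pull $\sigma$ and $\eta$ back to $\Rt$. Replace each end of $\Qt$, and each point of $\Rt$ over a boundary pair, by its circle of tangent rays. The maps to $T$ extend continuously. Let $a_R^\sigma$ be the multiplicity function of the $2$-chain $\Alga_*(\sigma\Rt)$. At a generic point of $T$ it is the sum of $\eta$ over the fiber. In the same way, $a_Q$ is generically the multiplicity of $\Alga_*(\sgn\im\gamma_Q\cdot\Qt)$. We claim that the real $2$-chain
\begin{equation}\label{b}
b=a_R^\sigma-2k\,n_Q-\rho\,a_Q
\end{equation}
depends only on $\Sigma_Q$, and does so linearly. A $2$-chain on $T$ is determined by its boundary and its area, so we compute these.

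Apart from the added circles, the boundary of $\sigma\Rt$ is $2\pi_P^*[\R\Pt]$. On this chain $\Alga_R=-\Alga_Q\circ\pi_Q$, and
$$\pi_{Q*}\pi_P^*[\R\Pt]=\gamma_Q^*\gamma_{P*}[\R\Pt]=\rho\,\gamma_Q^*[\rp^1].$$
On the other hand, $\dd a_Q=2\Alga_*\gamma_Q^*[\rp^1]$. Indeed, by (G1) each circle added to $\Qt$ splits into two halves with opposite signs and the same image. The map $x\mapsto-x$ preserves both $a_Q$ and the orientation of $T$. So these terms cancel in $\dd b$.

Now take a boundary pair $(p,q)$, in coordinates where its slope is $0$. By (G1) there is a single point of $\Rt$ over it. Suppose $p$ is real. Then $\sigma$ alternates on $2\nu(q)$ equal arcs of the added circle. Along each arc $\theta$ is constant and $\phi$ changes by
$$\pi\Bigl(\ord_pw-\frac{\nu(p)}{\nu(q)}\ord_qw\Bigr).$$
This is a multiple of $\pi$, because $\ord_qw=0$ or $\nu(q)=1$. So all arcs have the same image as chains, and they cancel. If $p$ is not real, then it is not an end, so $q$ is an end, and $\sigma$ is constant on the circle. We obtain
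$$\dd b=-2\sum_{\text{ends }q}\ \sum_{\substack{p\text{ non-real}\\ \gamma_P(p)=\gamma_Q(q)}}\sigma(p)\,\nu(p)\,m(q)\,\bigl(\Alga(p)-S_q\bigr),$$
where $\alpha-S$ is the image of the oriented geodesic $S$ under $x\mapsto\alpha-x$. This is linear in $\Sigma_Q$.

The area of $a_R^\sigma$ is
$$\int_{\Rt}\sigma\,(d\theta_P-d\theta_Q)\wedge(d\phi_P-d\phi_Q).$$
Expand the form into $d\theta_P\wedge d\phi_P$, $d\theta_Q\wedge d\phi_Q$ and the mixed part. Each of the three is $SL_2(\Z)$-invariant. Each is integrable, since near any point we may choose coordinates in which $d\theta_P$ and $d\theta_Q$ are smooth. The first contributes $2\pi^2k\,n_Q$. By \eqref{rho}, the second contributes $\rho$ times the area of $a_Q$. Pushing the mixed part forward to $\Pt$, we find that the area of $b$ is
$$-\int_{\Pt}\sigma\,\bigl(d\theta\wedge\gamma_P^*\psi_2+\gamma_P^*\psi_1\wedge d\phi\bigr),\qquad(\psi_1,\psi_2)=\im\gamma_{Q*}(d\log z,d\log w).$$
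The traces of $d\log z$ and $d\log w$ are forms on $\cp^1$ with simple poles. They are determined by their residues, which at $\xi$ are the coordinates of $\sum_{\gamma_Q(q)=\xi}v_q$, summed over ends. This vector is the homology class of the part of $\Sigma_Q$ of slope $\xi$. So the area is linear in $\Sigma_Q$ too, and the claim is proved.

Since $\dd b$ consists of whole geodesics, the number
$$\beta_P(\Sigma_Q)=\tfrac12\bigl(b(\epsilon v)+b(-\epsilon v)\bigr)$$
is the same for all generic $v$ and small $\epsilon$. It is linear in $\Sigma_Q$.

Finally, repeat the count of half-branches from Lemma \ref{lRay} on $\Rt$, giving each the sign $\eta$. All half-branches starting at one point have the same sign, because $\kappa^\sigma(R)$ is defined. With \eqref{rho}, this gives
$$a_R^\sigma(\epsilon v)+a_R^\sigma(-\epsilon v)=2\kappa^\sigma(R)+2\rho\,n_Q^\R(\xi).$$
Substitute this, and Lemma \ref{lRay} for $Q$, into \eqref{b}. The terms with $n_Q^\R(\xi)$ cancel, and the theorem follows.\qed

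\end{document}
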